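\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Cyc}{\textsc{Cyclability}}
\newcommand{\yes}{\textsc{yes}}
\newcommand{\no}{\textsc{no}}

\title{Planar Cyclability in Single-Exponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A graph is $k$-cyclable if each set of $k$ vertices is contained in a cycle. Golovach, Kami\'nski, Maniatis, and Thilikos showed how to test this on planar graphs in $2^{2^{O(k^2\log k)}}\cdot n^2$ steps. They expected the double exponential to be necessary, and conjectured that the problem is $\Pi_2^{\rm P}$-complete. We give a deterministic algorithm for planar graphs that runs in $2^{O(k)}\cdot n$ steps, and we prove the conjecture, even for planar graphs. The exponent $k$ cannot be replaced by $k^{1-\varepsilon}$ unless $3$-SAT on $N$ variables can be solved in $2^{O(N^{1-\delta})}$ steps for some $\delta>0$.
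\end{abstract}

\section{Introduction}

Two classical properties of graphs can be phrased in terms of cycles through given vertices. A graph is $2$-connected when any two vertices share a cycle, and Hamiltonian when all of them do. The first property is easy to test, while the second is {\sf NP}-complete. This paper concerns the cost of testing the properties in between.

\medskip\noindent{\it Cyclability.} A vertex set is \emph{cyclable} if some cycle contains it, and a graph is \emph{$k$-cyclable} if all its sets of $k$ vertices are cyclable. The subject starts with Dirac's theorem that $k$-connected graphs are $k$-cyclable for $k\ge2$ \cite{Dirac}. Golovach, Kami\'nski, Maniatis, and Thilikos \cite{GKMT} introduced the decision problem.

\begin{center}
\fbox{\begin{minipage}{10cm}
\Cyc\\
{\sl Input}: An $n$-vertex graph $G$ and an integer $2\le k\le n$.\\
{\sl Question}: Is $G$ $k$-cyclable?
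\end{minipage}}
\end{center}

\noindent{\it Parameterized complexity.} It is proved in \cite{GKMT} that \Cyc, parameterized by $k$, is {\sf co-W[1]}-hard in general and solvable in $2^{2^{O(k^2\log k)}}\cdot n^2$ steps on planar graphs. The authors state their belief that the double exponential cannot be avoided, and they conjecture that the problem is $\Pi_2^{\rm P}$-complete.

Fixed-parameter tractability has since been extended, by meta-theorems, to classes that exclude a minor or a topological minor \cite{GST,SSSTV}. Polynomial algorithms are known for interval graphs, bipartite permutation graphs, and cographs \cite{CFG}. Whether \emph{one given} set of $k$ vertices is cyclable can be decided in randomized time $2^kn^{O(1)}$ \cite{BHT}, and on planar graphs in time $2^{O(\sqrt k\log k)}\cdot n$, by a result of Gahlawat, Rathod, and Zehavi \cite{GRZ}. These two algorithms leave $\binom nk$ sets to be examined. We know of no improvement of the planar bound of \cite{GKMT} and of no proof of the conjecture.

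\medskip\noindent{\it Our results.} We reduce the dependence on $k$ to a single exponential and the dependence on $n$ to a linear one.

\begin{theorem}\label{thm:alg}
\Cyc\ on planar graphs can be solved deterministically in $2^{O(k)}\cdot n$ steps.
\end{theorem}

As in \cite{GKMT}, the algorithm also handles the annotated version, in which the $k$ vertices are drawn from a given set. Next, we prove the conjecture in a stronger form.

\begin{theorem}\label{thm:pi}
\Cyc\ is $\Pi_2^{\rm P}$-complete, even on planar graphs.
\end{theorem}

A refutation of the Exponential Time Hypothesis has recently been announced \cite{OpenAI}, so our lower bound does not use it. We use the \emph{Weak Exponential Time Hypothesis} (see \cite[Section 11]{BD}): there is no $\delta>0$ such that $3$-SAT on $N$ variables can be solved in $2^{O(N^{1-\delta})}$ steps.

\begin{theorem}\label{thm:lb}
Let $\mathcal L$ be accepted in linear time by a nondeterministic multitape Turing machine. In polynomial time one can map a word $w$ to a planar instance $(G,k)$ with $O(|w|)$ vertices such that $w\in\mathcal L$ if and only if $G$ is not $k$-cyclable.

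Under the Weak Exponential Time Hypothesis there is no $\varepsilon>0$ such that \Cyc\ on planar graphs can be solved in $2^{O(k^{1-\varepsilon})}\cdot n^{O(1)}$ steps, or even in $2^{O(n^{1-\varepsilon})}$ steps.
\end{theorem}

\noindent{\it Our techniques.} We follow \cite{Adler,GKMT} in studying \emph{cheap} cycles, which use as few edges as possible outside a family of concentric cycles. It was shown in \cite{GKMT,GRZ} that parallel strands of such a cycle can be rerouted. We combine a rerouting of this kind with Euler's formula to bound the \emph{total} number of crossings of any family of disjoint annuli (Lemma~\ref{lem:main}). The bound is used twice.

First, it shows that a minimal non-cyclable set is essentially confined to $O(k)$ consecutive layers of the embedding. The proof glues two cycles across an annulus, an idea from \cite{GKMT}. Baker's layering \cite{Baker} then splits the input into pieces of depth $O(k)$.

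Second, it shows that planar graphs with $t$ marked vertices interact with cycles in only $2^{O(t)}$ ways. Hence a dynamic program like that of \cite{GKMT} meets only $2^{O(k)}$ of its doubly exponentially many conceivable states. For this we extend the logarithmic irrelevant vertex theorem of \cite{GRZ} to cycles that continue outside the drawing. Related rerouting arguments appear in recent work of Bentert, Cavallaro, and Wiederrecht \cite{BCW}. Bounding the number of states by means of irrelevant vertices is an approach of Baste, Sau, and Thilikos \cite{BST}.

The difficulty in the hardness proof is that \emph{any} $k$ vertices may be chosen, not only those that the reduction intends. We overcome it with a gadget that turns every unintended choice into a cyclable one.

\medskip\noindent{\it Structure of the paper.} Section~\ref{sec:def} fixes the terminology and Section~\ref{sec:cheap} contains the combinatorial results. The algorithm is given in Section~\ref{sec:alg} and its dynamic programming routine in Section~\ref{sec:dp}. Section~\ref{sec:hard} proves Theorems~\ref{thm:pi} and~\ref{thm:lb}, and Section~\ref{sec:disc} lists what remains open.

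\section{Definitions and preliminary results}\label{sec:def}

Graphs are finite and simple. In a multigraph, loops and pairs of parallel edges count as cycles. Plane graphs are drawn on the sphere, and we identify their subgraphs with point sets. For a cycle $M$, an \emph{$M$-path} is a path that has two distinct ends on $M$ and is otherwise disjoint from $M$. To \emph{empty} an open disk bounded by a cycle is to delete all vertices and edges drawn in it.

We use three standard facts about a $2$-connected graph. Any two distinct vertices are joined by a path through any prescribed vertex. Any two disjoint pairs of vertices are joined to each other by two disjoint paths. If the graph is plane, emptying a disk leaves it $2$-connected.

\paragraph{Nests and bands.} A \emph{nest} of \emph{depth} $r$ is a sequence of disjoint cycles $Z_1,\dots,Z_r$, together with closed disks $D_1\subset\dots\subset D_r$ that they bound. Its \emph{core} is the interior of $D_1$ and its \emph{hull} is $D_r$. A \emph{band} is a nest of depth $10$. As a point set, a band is the closed annulus between $Z_1$ and $Z_{10}$.

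A planar graph of treewidth at least $6g$ has a $(g\times g)$-grid minor \cite{RST}. Dividing the resulting wall into subwalls gives the following.

\begin{proposition}\label{prop:grid}
There is a constant $c$ such that every plane graph of treewidth at least $cr\sqrt p$ contains $p$ nests of depth $r$ with disjoint hulls, each with a vertex in its core.
\end{proposition}

\paragraph{Tests.} A \emph{test} for a graph $G$ is a multigraph $F$ with $\emptyset\ne V(F)\subseteq V(G)$. Its edges are new, and they are not drawn if $G$ is plane. An \emph{$F$-cycle} is a cycle of the multigraph $G\cup F$ that contains all vertices and edges of $F$. If one exists, $G$ \emph{passes} $F$. We regard a vertex set as an edgeless test, which is passed exactly when the set is cyclable.

\section{Cheap cycles}\label{sec:cheap}

Let $G$ be a plane graph, $F$ a test, and $\mathcal A$ a family of pairwise disjoint bands that avoid $V(F)$. An edge is \emph{paid} if it lies on none of the cycles of these bands. An $F$-cycle is \emph{cheap} if it has the minimum number of paid edges.

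A \emph{crossing} of a band $A$ by an $F$-cycle $C$ is a subpath of $C\cap G$ that has one end on each boundary cycle of $A$ and lies otherwise in the interior of $A$. Distinct crossings are internally disjoint. We denote their number by $q_C(A)$.

\begin{lemma}\label{lem:main}
Let $C$ be a cheap $F$-cycle and let $\mathcal B\subseteq\mathcal A$ consist of bands with $q_C(A)\ge3$. Let $L$ be a subgraph of $C\cap G$ without isolated vertices that contains every edge of $C$ meeting a band of $\mathcal B$. Call a vertex of $L$ \emph{special} if it has degree one in $L$ or belongs to $F$. If there are $y$ special vertices, then
\[\sum_{A\in\mathcal B}q_C(A)\le10y .\]
In particular, this sum is at most $10|V(F)|$.
\end{lemma}

\begin{proof}
The last statement follows by letting $L$ consist of all edges of $C\cap G$.

Let $H$ be the union of $L$ and the cycles of the bands in $\mathcal B$, and let $Z$ be one of these cycles. Every crossing of its band meets $Z$. Each component of $C\cap Z$ is a path and meets at most two crossings. So $C\cap Z$ has at least two components. We call the subpaths of $Z$ between consecutive components \emph{chords}. Then
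\begin{equation}\label{eq:chord}
\text{no subpath of $C$ that avoids $V(F)$ joins the two ends of a chord.}
\end{equation}
Indeed, such a subpath is not contained in $Z$, so it has a paid edge. Replacing it by the chord would give a cheaper $F$-cycle.

\smallskip\noindent\emph{Counting facial walks.} Suppose that $H$ has $m$ chords and $f$ facial walks. Euler's formula, applied to each component, gives
\[f\ge|E(H)|-|V(H)|=m+|E(L)|-|V(L)|\ge m-y/2 .\]
Let $d(W)$ be the number of chords traversed by a facial walk $W$. Then $\sum_W(d(W)-2)=2m-2f\le y$.

A facial walk without special vertices never turns back, and it has $d(W)\ge2$. With no chord it would run through all of $C$ and meet $F$, and with one chord it would contradict \eqref{eq:chord}. Special vertices lie outside the bands of $\mathcal B$, so they have degree at most two in $H$. Hence at most $2y$ facial walks have $d(W)<2$. Call $W$ \emph{heavy} if $d(W)\ge3$. It follows that there are at most $y+4y=5y$ heavy walks.

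The crossings of a band $A\in\mathcal B$ cut its interior into $q_C(A)$ \emph{sectors}, and each face of $H$ in $A$ lies in one sector. We claim that, for every crossing $P$, one of the two sectors next to $P$ contains a face with a heavy walk. This gives at least $q_C(A)/2$ heavy walks for $A$ and proves the lemma.

\smallskip\noindent\emph{Proof of the claim.} Suppose that it fails for $P$. Let $Z_1,\dots,Z_{10}$ be the cycles of $A$, with disks $D_1,\dots,D_{10}$, and orient $P$ from $Z_1$ to $Z_{10}$. Let $P^*$ be the part of $P$ from its last visit to $Z_2$ to its next visit to $Z_9$.

Consider the chords that leave inner vertices of $P^*$ on the left. By \eqref{eq:chord}, their far ends are not on $P$. Two consecutive ones, with the part of $P^*$ between them, lie on a facial walk whose face is in the left sector and between $Z_2$ and $Z_9$. This walk has no third chord. Its remainder therefore joins the two far ends within $C\cap\operatorname{int}A$. So all left chords end in a single component $U$ of $C\cap\operatorname{int}A$. This component either lies in the left sector or is the interior of the next crossing on the left. Likewise, all right chords end in a single component $U'$. As $q_C(A)\ge3$, the sets $U$, $U'$, and $P$ are pairwise disjoint.

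For $3\le i\le8$, let $I_i$ be the component of $P^*\cap Z_i$ from which $P^*$ leaves $D_i$ for the first time. The paths $I_3,\dots,I_8$ occur on $P$ in this order. At $I_i$ the path $P$ passes from one side of $Z_i$ to the other. So $Z_i$ has a left chord $\lambda_i$ and a right chord $\rho_i$ starting in $I_i$.

To \emph{switch} two of these chords on the same side, delete the edges and inner vertices of the two paths that join their ends in $P$ and in $U$ (or $U'$), and add the two chords. A switch keeps all degrees equal to two and keeps $F$. It lowers the number of paid edges, since the deleted part of $P$ joins different cycles of $A$.

Switch $\rho_5,\rho_6$. As $C$ is cheap, the result is not a single cycle. So each of the two remaining arcs of $C$ has been closed up into its own cycle. One of these contains $P$ from $I_3$ to $I_4$, the other contains $P$ from $I_7$ to $I_8$, and $U$ lies entirely in one of them. Hence switching either $\lambda_3,\lambda_4$ or $\lambda_7,\lambda_8$ merges the two cycles. We obtain a cheaper $F$-cycle, a contradiction.
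\end{proof}

Bands with at most two crossings are useful for the following reason.

\begin{lemma}\label{lem:ear}
Let $A$ be a band avoiding $V(F)$, let $\Delta,\Delta'$ be the two open disks that form its complement, and let $M$ be the boundary of $\Delta$. Suppose that no edge of $F$ has an end in $\Delta$. If an $F$-cycle $C$ meets both disks and $q_C(A)\le2$, then $C$ contains an $M$-path that avoids $\Delta$ and contains $E(F)$ and $V(C)\cap\Delta'$.
\end{lemma}

\begin{proof}
The cycle $C$ has at least two vertices on $M$, and these cut it into paths. Each path that meets $\Delta'$ avoids $\Delta$, and it begins and ends with two distinct crossings. So there is exactly one such path.
\end{proof}

We set $h(t)=100\lceil\log_2 3t\rceil+10$.

\begin{lemma}\label{lem:log}
Suppose that $G$ passes a test $F$ with at most $t$ vertices. Consider a nest of depth $h(t)$ whose hull contains no vertex of $F$, except possibly one isolated vertex of $F$ in the core. Then some $F$-cycle crosses some band formed by ten cycles of the nest at most twice.
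\end{lemma}

\begin{proof}
Divide the nest into bands $A_1,\dots,A_m$, starting at the core, where $m=h(t)/10$. Let $C$ be cheap for these bands. Put $q_j=q_C(A_j)$ and $\sigma_j=q_1+\dots+q_j$, and suppose that all $q_j\ge3$.

The outer cycle of $A_j$ cuts $C$ into paths. Those that reach the inner cycle of $A_j$ lie in $G$ and contain exactly two crossings of $A_j$ each, and they contain all its crossings. So $q_j\ge4$, and the union of these paths has at most $q_j+1$ special vertices. This union contains every edge of $C$ that meets $A_1,\dots,A_{j-1}$. Lemma~\ref{lem:main} gives $\sigma_{j-1}\le10(q_j+1)\le13q_j$, that is, $\sigma_j\ge\frac{14}{13}\sigma_{j-1}$. Since $(14/13)^{10}>2$, we get $\sigma_m\ge4\cdot3t>10t$, contrary to Lemma~\ref{lem:main}.
\end{proof}

For edgeless tests, the next statement is due to \cite{GRZ}, up to the constants.

\begin{corollary}\label{cor:irr}
If $G$ passes a test $F$ with at most $t$ vertices, and the hull of a nest of depth $h(t)$ avoids $V(F)$, then $G$ still passes $F$ after the core is emptied.
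\end{corollary}

\begin{proof}
Take the cycle and the band given by Lemma~\ref{lem:log}. If the cycle meets the core of the nest, apply Lemma~\ref{lem:ear} with $\Delta$ the core of the band, and close the resulting path along $M$.
\end{proof}

\begin{lemma}\label{lem:repl}
Let $G,G'$ be $2$-connected plane graphs that coincide outside the core of a common nest of depth $h(k)$. Let $X\neq\emptyset$ be a set of vertices outside the hull. Let $Y\subseteq V(G)$ and $Y'\subseteq V(G')$ lie in the core, with $|Y|=|Y'|\le1$ and $|X\cup Y|\le k$. Then $X\cup Y$ is cyclable in $G$ if and only if $X\cup Y'$ is cyclable in $G'$.
\end{lemma}

\begin{proof}
For $Y=\emptyset$ this follows from Corollary~\ref{cor:irr}. Otherwise, suppose that $X\cup Y$ is cyclable in $G$. Lemmas~\ref{lem:log} and~\ref{lem:ear} give a cycle $M$ of the nest and an $M$-path $P$ through $X$ that runs outside the disk of $M$. This path is also in $G'$. The part of $G'$ in the closed disk of $M$ is $2$-connected, so it contains a path through $Y'$ between the ends of $P$. The converse is symmetric.
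\end{proof}

The last result of this section says that a minimal non-cyclable set cannot be spread out.

\begin{lemma}\label{lem:splice}
Let $S$ be an inclusion-minimal non-cyclable set of size at most $k$ in a $2$-connected plane graph $G$. Then no nest of depth $160k$ has two vertices of $S$ in its core and two outside its hull.
\end{lemma}

\begin{proof}
Suppose otherwise. Divide the nest into $8k$ annuli of twenty cycles, discard the at most $k$ annuli that meet $S$, and split each of the others into two bands. Choose $a\in S$ in the core and $b\in S$ outside the hull. Let $C_1$ and $C_2$ be cheap cycles through $S\setminus\{b\}$ and $S\setminus\{a\}$, respectively. Both meet the core and leave the hull. By Lemma~\ref{lem:main}, each crosses at most $10k/3$ bands more than twice. As $7k>20k/3$, there is an annulus avoiding $S$ in which both cycles cross both bands at most twice.

Let $M_1$ be the outer cycle of its inner band and $M_2$ the inner cycle of its outer band. By Lemma~\ref{lem:ear}, $C_1$ contains an $M_1$-path that runs inside $M_1$ and contains all vertices of $S$ on that side. Similarly, $C_2$ contains an $M_2$-path that runs outside $M_2$ and contains the rest of $S$. The part of $G$ in the closed annulus between $M_1$ and $M_2$ is $2$-connected. It therefore contains two disjoint paths from the ends of the first path to the ends of the second. The four paths form a cycle through $S$, a contradiction.
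\end{proof}

\section{The algorithm}\label{sec:alg}

We solve the annotated problem, in the following form.

\begin{center}
\fbox{\begin{minipage}{13cm}
\textsc{Planar Annotated Cyclability} (PAC)\\
{\sl Input}: A plane graph $G$, a set $R\subseteq V(G)$, and an integer $k\ge2$.\\
{\sl Question}: Is every non-empty set of at most $k$ vertices of $R$ cyclable?
\end{minipage}}
\end{center}

Theorem~\ref{thm:alg} is the case $R=V(G)$ of the next lemma.

\begin{lemma}\label{lem:pac}
{\rm PAC} can be solved in $2^{O(k)}\cdot n$ steps.
\end{lemma}

The \emph{radial graph} of a plane graph is its vertex--face incidence graph. Given an outer face, the \emph{depth} of the plane graph is the largest distance from that face in the radial graph. We use two subroutines, described in Subsection~\ref{sub:pieces} and Section~\ref{sec:dp}.

\medskip\noindent{\bf Algorithm Pieces}$(G,R,k)$\\
{\sl Input:} An instance of PAC in which $G$ is $2$-connected.\\
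{\sl Output:} Instances $(G_O,R_O,k)$ of total size $O(kn)$, each $2$-connected and of depth $O(k)$, that are all \yes-instances if and only if the input is one.\\
{\sl Running time:} $O(kn)$.

\medskip\noindent{\bf Algorithm DP}$(G,R,k)$\\
{\sl Input:} An instance of PAC in which $G$ is $2$-connected and has depth $w$.\\
{\sl Output:} The answer to this instance.\\
{\sl Running time:} $2^{O(k+w)}\cdot n$.

\begin{proof}[Proof of Lemma~\ref{lem:pac}]
Assume $R\ne\emptyset$. If no $2$-connected block contains $R$, then some set of at most two vertices of $R$ is not cyclable, and we answer \no. Otherwise we replace $G$ by such a block, call {\bf Pieces}, and run {\bf DP} on each instance returned.
\end{proof}

\subsection{The algorithm Pieces}\label{sub:pieces}

\paragraph{Levels and contours.} Fix an outer face. Let $G_1=G$. The vertices on the outer face of $G_i$ have \emph{level} $i$, and deleting them gives $G_{i+1}$. An \emph{$i$-contour} is a cycle $O$ contained in the boundary of the outer face of $G_i$. We write $\bar O$ and $\mathring O$ for its closed and open inner disks. We use the following standard properties of this peeling (cf.\ \cite{Baker}).
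\begin{itemize}
\item The closed disks of distinct $i$-contours share no edge, and all vertices in their interiors have level greater than $i$.
\item Every vertex or contour of level greater than $i$ lies in the interior of exactly one $i$-contour.
\item Every vertex of level $i>1$ shares a face with a vertex of level $i-1$.
\end{itemize}
Thus the contours form a tree under inclusion, and this tree can be computed in linear time. A chain of nested contours is a nest in two ways: its core can be the inside of the innermost contour or the outside of the outermost one.

\paragraph{Collars.} A \emph{collar} of height $g$ around a cycle $v_1\dots v_p$ consists of new concentric cycles $z_{l,1}\dots z_{l,2p}$ for $1\le l\le g$, the edges $z_{l,s}z_{l+1,s}$, and the edges $v_sz_{1,2s-1}$ and $v_sz_{1,2s}$.

\paragraph{The pieces.} Put $h=h(k)$, $r=160k$, and $d=r+2h$. There is one piece for every $i$-contour $O$ with $i\equiv1\pmod d$.

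If $i=1$, let $G_O^+=G$. Otherwise, let $G_O^+$ be the part of $G$ in $\bar O$ together with a collar of height $h+1$ around $O$, and let $o$ be a vertex on the outermost cycle of the collar. We obtain $G_O$ from $G_O^+$ by emptying the interiors of all $(i+4d)$-contours. Both graphs are $2$-connected.

Let $j=i+3d$. For each $j$-contour $Q$ inside $O$ with $R\cap\mathring Q\ne\emptyset$, choose $v_Q\in R\cap\mathring Q$. Let $p_Q=v_Q$ if $v_Q$ has level at most $j+h+1$. Otherwise, let $p_Q$ be a vertex of the $(j+h+1)$-contour around $v_Q$. The set $R_O$ consists of
\begin{itemize}
\item the vertices of $R\cap\bar O$ of level at most $j$,
\item the vertices $p_Q$, and
\item the vertex $o$, if $R\not\subseteq\bar O$.
\end{itemize}

Each $G_O$ has depth $O(d)=O(k)$. Each edge of $G$ lies in at most five pieces, and the collars have total size $O(hn)$. The vertices $p_Q$ are found by traversing the tree of contours. So all pieces can be built in $O(kn)$ steps. The graphs $G_O^+$ are needed only in the proof.

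\subsection{Correctness of algorithm Pieces}

\begin{lemma}
$(G,R,k)$ is a \yes-instance if and only if every $(G_O,R_O,k)$ is one.
\end{lemma}

\begin{proof}
By $2$-connectivity, only sets of at least three vertices matter. The vertices of $R_O\setminus\{o\}$ have level at most $j+h+1\le i+4d-h$. By Corollary~\ref{cor:irr}, applied to one $(i+4d)$-contour at a time, a set of at most $k$ vertices of $R_O$ is cyclable in $G_O$ if and only if it is cyclable in $G_O^+$. We therefore work with $G_O^+$.

\smallskip
Suppose that $(G,R,k)$ is a \yes-instance, and let $S\subseteq R_O$ with $3\le|S|\le k$. If $p_Q\in S$ and $p_Q\ne v_Q$, then both vertices lie in the core of a nest of contours of levels $j+h,\dots,j+1$. Its hull lies in $\mathring Q$, which contains no other vertex of $S$. By Lemma~\ref{lem:repl} we may replace each $p_Q$ by $v_Q$. Now $X=S\setminus\{o\}$ is a subset of $R\cap\bar O$.

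The graph $G$ has a cycle $C$ through $X$ which, if $o\in S$, also contains a vertex outside $\bar O$. If $C\subseteq\bar O$ we are done. Otherwise, the parts of $C$ outside $\bar O$ are non-crossing $O$-paths, at most two of which end at any vertex. In a sufficiently high collar they can be replaced by internally disjoint paths with the same ends, one of which reaches the outermost cycle. Apply Lemma~\ref{lem:repl} to the nest formed by the first $h$ collar cycles, with the core on the outside. It shows that $S$ is cyclable in $G_O^+$.

\smallskip
Conversely, let $S\subseteq R$ be a minimal non-cyclable set of $G$, with $3\le|S|\le k$. Among the contours $K$ with $|S\cap\bar K|>|S|/2$, take one of largest level $a$. Then
\begin{equation}\label{eq:lone}
\text{the closed disk of each $(a+r+1)$-contour contains at most one vertex of $S$.}
\end{equation}
Otherwise the contours of levels $a+r,\dots,a+1$ around it would form a nest with two vertices of $S$ in its core and at least $|S|/2>1$ outside its hull, contrary to Lemma~\ref{lem:splice}.

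Let $i$ be the largest integer with $i\equiv1\pmod d$ and $i\le\max\{1,a-d\}$, so that $a<i+2d$. For $l\le a$, let $K_l$ be the $l$-contour whose closed disk contains $K$, and put $O=K_i$. We first find a set $S'$ of size $|S|$ that is not cyclable in $G_O^+$ and consists of $S\cap\bar O$ and possibly $o$.

If $i=1$, take $S'=S$. Otherwise $i\le a-d$. By Lemma~\ref{lem:splice} for $K_{a-1},\dots,K_{a-r}$, at most one vertex $v$ of $S$ lies outside $\bar K_{a-r}$. We apply Lemma~\ref{lem:repl} to $G$ and $G_O^+$, with the core on the outside, in one of two ways.
\begin{itemize}
\item If $S\subseteq\bar K_{a-r-h}$, use the nest $K_{a-d},\dots,K_{a-r-h-1}$ and take $S'=S$.
\item Otherwise, use the nest $K_{a-r-h},\dots,K_{a-r-1}$, whose core contains $v$. Keep $v$ if $v\in\bar O$. If not, then $o\in R_O$, and we replace $v$ by $o$.
\end{itemize}

Finally, let $u\in S'$ have level greater than $j$, and let $Q$ be the $j$-contour around $u$. Both $u$ and $p_Q$ lie in the core of the nest of contours of levels $j,\dots,j-h+1$ around $u$. Since $j>a+d$, statement \eqref{eq:lone} shows that its hull contains no other vertex of $S'$. By Lemma~\ref{lem:repl} we may replace $u$ by $p_Q$, and this preserves \eqref{eq:lone}. Doing so for all such $u$ gives a subset of $R_O$ of size at most $k$ that is not cyclable in $G_O^+$.
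\end{proof}

\section{Dynamic programming with few signatures}\label{sec:dp}

\paragraph{Shadows.} Let $H$ be a subgraph of a multigraph $G^*$. Let $B\subseteq V(H)$ contain every vertex of $H$ incident with an edge outside $H$, and let $C$ be a cycle of $G^*$ that meets $H$. The vertices of $B$ cut $C$ into stretches. Each stretch either lies in $H$ or has no edge and no inner vertex in $H$. The \emph{shadow} of $C$ is the multigraph $F$ on $V(C)\cap B$ with one edge for each stretch of the second kind.

Shortening these stretches to edges turns $C$ into a cycle of $H\cup F$ containing $F$. Conversely, any cycle of $H\cup F$ containing $F$ \emph{expands} to a cycle that contains $V(C)\cap B$ and the whole part of $C$ outside $H$. Expansion is still possible if $H$ is replaced by another graph attached at $B$.

\paragraph{Types.} A \emph{marked graph} is a triple $(G,X,\Lambda)$, where $X\subseteq V(G)$, $\Lambda$ is a simple digraph on $X$, and $G\cup\Lambda$ is planar. Two marked graphs $(G,X,\Lambda)$ and $(G',X',\Lambda')$ have the same \emph{type} if some bijection $X\to X'$ maps $\Lambda$ onto $\Lambda'$ and maps the tests with vertices in $X$ that $G$ passes onto the tests with vertices in $X'$ that $G'$ passes. Let $\nu(t)$ be the number of types with $|X|=t$. It is finite, because passed tests have maximum degree at most two.

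\begin{lemma}\label{lem:types}
$\nu(t)=2^{O(t)}$.
\end{lemma}

\begin{proof}
Represent a type by a marked graph $(G,X,\Lambda)$ with as few vertices as possible, and draw $G\cup\Lambda$. Suppose that its treewidth is at least $c\,h(t)\sqrt{t+1}$. By Proposition~\ref{prop:grid}, there is a nest of depth $h(t)$ whose hull avoids $X$ and whose core contains a vertex. This nest lies in $G$. By Corollary~\ref{cor:irr}, emptying its core preserves the type, contrary to minimality.

So the treewidth is $O(\sqrt t\log t)$. Hence $G\cup\Lambda$ has a separation, with separator $W$ of size at most $s=O(\sqrt t\log t)$, in which each side contains at most $2t/3$ vertices of $X\setminus W$ (see \cite[Chapter 7]{Cygan}). Mark the vertices of $W$ as well. We obtain two edge-disjoint marked graphs $(G_i,X_i,\Lambda_i)$, $i=1,2$, with $X_1\cup X_2=X\cup W$ and $V(G_1)\cap V(G_2)=X_1\cap X_2=W$. For large $t$, the sizes $t_i=|X_i|$ satisfy
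\begin{equation}\label{eq:sizes}
t\le t_1+t_2\le t+2s,\qquad 2\le t_1,t_2\le0.7t .
\end{equation}

Replacing $G_1$ by a graph that passes the same tests on $X_1$ does not change which tests $F$ on $X\cup W$ the union passes. Indeed, an $F$-cycle either avoids $G_1$ or has a shadow that is a test on $X_1$. The new graph passes this test as well, and expansion gives an $F$-cycle. The same holds for $G_2$. No planarity is needed here.

Fix for every type a model whose marked vertices are labeled $1,2,\dots$. By the previous paragraph, the type of $(G,X,\Lambda)$ is determined by the types of the two parts and by the following data for each vertex of $W$: its two labels, and whether it belongs to $X$. Therefore
\[\nu(t)\le t^2(3t^2)^s\cdot\max\nu(t_1)\nu(t_2),\]
where the maximum is over the pairs satisfying \eqref{eq:sizes}. For these pairs,
\[t_1^{2/3}+t_2^{2/3}\ge (t_1+t_2)(0.7t)^{-1/3}\ge1.1\,t^{2/3}.\]

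Choose $t_0$ such that, for $t\ge t_0$, \eqref{eq:sizes} holds and $2s+\log_2(t^2(3t^2)^s)\le0.1\,t^{2/3}$. Choose $\alpha\ge1$ such that $\log_2\nu(t)\le\alpha(t-t^{2/3})$ for $2\le t<t_0$. By induction, for $t\ge t_0$,
\[\log_2\nu(t)\le\alpha\bigl(t+2s-1.1\,t^{2/3}\bigr)+\log_2\bigl(t^2(3t^2)^s\bigr)\le\alpha\bigl(t-t^{2/3}\bigr).\qedhere\]
\end{proof}

We now describe algorithm {\bf DP}. Let $G$ be $2$-connected and of depth $w$.

\paragraph{The decomposition.} We use a standard construction (cf.\ \cite{Tamaki,DPBF}). The faces of the radial graph are quadrangles, one for each edge of $G$. Take a breadth-first search tree of the radial graph from the outer face. The duals of the non-tree edges form a tree $T$ with node set $E(G)$ and maximum degree at most four. Root $T$ arbitrarily, and let $G_x$ be the subgraph of $G$ formed by a node $x$ and its descendants.

If $x$ is not the root, the edge from $x$ to its parent determines a fundamental cycle of the radial graph. This is a simple closed curve that separates $E(G_x)$ from the other edges. It meets $G$ in the set $B_x$ of vertices incident with edges on both sides, and $2\le|B_x|\le w$. For the root, put $B_x=\emptyset$.

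Let $\mathcal P_x$ be the set of multigraphs of maximum degree at most two, on subsets of $B_x$, that can be drawn without crossings on one side of the curve. We include the empty multigraph. Each is determined by its vertex set, its degrees, and a bracket word of length at most $2w$. So $|\mathcal P_x|=2^{O(w)}$.

\paragraph{Traces and signatures.} Assign each vertex of $R$ to one incident edge, and let $R_x$ consist of the vertices assigned to edges of $G_x$. A \emph{partial solution} for $S\subseteq R_x$ is a subgraph of $G_x$ containing $S$ that is either a cycle or a disjoint union of possibly trivial paths with ends in $B_x$. Its \emph{trace} is obtained by suppressing all vertices outside $B_x$. A trace is a member of $\mathcal P_x$ or a cycle without vertices.

The \emph{signature} of a non-empty set $S\subseteq R_x$ is the pair
\[\bigl(|S|,\ \{F\in\mathcal P_x: G_x\text{ passes }F\cup S\}\bigr).\]
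The empty set has a signature of its own. The signature can be computed from the set of traces in $2^{O(w)}$ steps, because $G_x$ passes $F\cup S$ exactly when $F$ and some trace together form a single cycle.

\begin{lemma}\label{lem:sig}
At every node $x$, the subsets of $R_x$ of size at most $k$ have $2^{O(k+w)}$ different signatures. If $S$ and $S'$ have the same signature and $U\subseteq R\setminus R_x$, then $S\cup U$ is cyclable in $G$ if and only if $S'\cup U$ is.
\end{lemma}

\begin{proof}
The first statement is clear at the root. For any other node, let $\Lambda_x$ be a directed path through $B_x$ along the curve. Then $(G_x,B_x\cup S,\Lambda_x)$ is a marked graph. Suppose that $S$ and $S'$ give the same type and that $S\cap B_x=S'\cap B_x$. The bijection preserves $\Lambda_x$, so it fixes $B_x$ pointwise and maps $F\cup S$ to $F\cup S'$ for every $F\in\mathcal P_x$. Thus the signatures agree, and Lemma~\ref{lem:types} gives the bound.

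For the second statement we may assume $S\neq\emptyset$. A cycle through $S\cup U$ has a shadow $F$ on $B_x$, and $F\in\mathcal P_x$ by planarity. The graph $G_x$ passes $F\cup S$, and hence $F\cup S'$. Expansion gives a cycle through $S'\cup U$.
\end{proof}

\paragraph{Tables.} The table at $x$ is a family of subsets of $R_x$ of size at most $k$. Of each set we store only its size and its set of traces. The \emph{candidates} at $x$ are the sets of size at most $k$ formed by one table entry of each child and a subset of the at most two vertices assigned to $x$. We keep one candidate of each signature.

A partial solution at $x$ is a union of partial solutions at the children and a subgraph of the edge $x$. Whether such a union is a partial solution, and which trace it has, depends only on that subgraph and on the traces at the children. So the traces of a candidate can be computed in $2^{O(w)}$ steps. As $x$ has at most four children, Lemma~\ref{lem:sig} bounds the time spent at $x$ by $2^{O(k+w)}$.

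The following invariant holds. If $S\subseteq R$ is non-cyclable and $|S|\le k$, then $S\cap R_x$ can be exchanged for a table entry at $x$ of the same size so that $S$ stays non-cyclable. To see this, make the exchange at each child in turn, which produces a candidate, and then apply Lemma~\ref{lem:sig}. Hence the answer is \no\ exactly when the table at the root contains a non-empty set without traces. This completes algorithm {\bf DP} and the proof of Theorem~\ref{thm:alg}.

\section{Hardness on planar graphs}\label{sec:hard}

Our circuits consist of NOT gates and binary AND and OR gates. A \emph{drawn circuit} is a circuit together with a drawing in the plane. Its \emph{size} is the total number of its nodes, wires, and crossings. Both hardness results follow from one reduction.

\begin{lemma}\label{lem:red}
Given a drawn circuit $\varphi(x,y)$ of size $m$, one can construct in polynomial time a planar graph $G$ with $O(m)$ vertices and an integer $k\le|V(G)|$ such that $G$ is $k$-cyclable if and only if $\forall x\,\exists y\ \varphi(x,y)=1$.
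\end{lemma}

\subsection{The reduction}

We may assume that the circuit is connected and has at least one input $x_i$. Steps 2--4 adapt familiar reductions for planar problems \cite{Lich,DF,DR}. Step 5 is the part specific to \Cyc.

\paragraph{Step 1: doubling the inputs.} Introduce a new, independent input $\bar x_i$ next to each $x_i$, and let
\[\psi(x,\bar x,y)=\bigvee_i(\neg x_i\wedge\neg\bar x_i)\ \vee\ \Bigl(\varphi(x,y)\wedge\bigwedge_i\neg(x_i\wedge\bar x_i)\Bigr).\]
Treat crossings as nodes and take a spanning tree of the drawing. A curve that runs around this tree passes all inputs, ends at the output, and crosses wires $O(m)$ times. Accumulating the long disjunction and the long conjunction along this curve gives a drawn circuit for $\psi$ of size $O(m)$.

\paragraph{Step 2: exactly-one constraints.} Express every gate by clauses of two or three literals, and let $z$ be the variable of the output. Replace each crossing by Lichtenstein's constant-size crossover \cite{Lich}. This makes the incidence graph planar and preserves the satisfying assignments on the old variables.

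A \emph{constraint} is a set of variables of which exactly one must be true. Using fresh variables $p,q,r,s$, replace each clause $\alpha\vee\beta\vee\gamma$ by
\[\{\neg\alpha,p,q\},\qquad\{\beta,q,r\},\qquad\{\neg\gamma,r,s\},\]
and each clause $\alpha\vee\beta$ by $\{\neg\alpha,\neg\beta,p\}$. These can be satisfied exactly when the clause is true. Then replace each negated occurrence $\neg v$ by a fresh variable $v'$ with the constraint $\{v,v'\}$. All these gadgets are trees. We obtain a system $\Phi$ of size $O(m)$ with a connected plane incidence graph $I$. An assignment to $x,\bar x,y,z$ extends to a solution of $\Phi$ if and only if $z=\psi(x,\bar x,y)$.

\paragraph{Step 3: induced trees.} We build a plane bipartite graph $B$ whose nodes are \emph{switches} and \emph{points}. Start with $I$, taking the variables as switches and the constraints as points. Add a \emph{ground} point $g_f$ in every face $f$, and join each variable to the ground point of one incident face. Fix a spanning tree of the dual of $I$. For each of its edges $ff'$, let $vc$ be the corresponding edge of $I$, where $v$ is the variable. Replace $vc$ by a path $v\,c'\,\bar u\,c''\,u\,c$ with new points $c',c''$ and new switches $u,\bar u$. Join both $u$ and $\bar u$ to both $g_f$ and $g_{f'}$.

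Call a set $Y$ of switches \emph{good} if $Y$ and all the points together induce a tree. A good set contains exactly one switch of each pair $u,\bar u$, as otherwise $c''$ is isolated or there is a $4$-cycle. For any $Y$ with this property, $Y$ and the ground points induce a tree. So $Y$ is good if and only if every other point has exactly one neighbor in $Y$. At $c'$ this says that $u\in Y$ exactly when $v\in Y$. Hence the good sets, restricted to the variables, are precisely the solutions of $\Phi$.

\paragraph{Step 4: forced edges.} Place two vertices near the middle of each edge of $B$, one on each side, and join them by a \emph{cross} edge. For each corner of $B$, that is, each angle between consecutive edges at a node, join the two new vertices that face the corner. This edge is a \emph{rim} edge if the node is a switch and a \emph{forced} edge if it is a point. The new vertices and edges form a plane cubic graph $J$, in which the forced edges are a perfect matching. Each node of $B$ lies in its own face of $J$. The face of a switch is bounded by a \emph{ring}, in which rim and cross edges alternate.

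A $2$-factor containing all forced edges takes from each ring either all rim edges or all cross edges. Let $Y$ be the set of switches where it takes the rim edges. Then the $2$-factor is the boundary of the union of the closed faces of $Y$ and of the points. This union is a thickening of the subgraph of $B$ induced by these nodes, so its boundary is connected exactly when the subgraph is a tree. Thus the cycles of $J$ through all forced edges are Hamiltonian and correspond to the good sets.

\paragraph{Step 5: the graph $G$.} For each variable $v$ among $x_i,\bar x_i,z$, subdivide one rim edge of the ring of $v$ by a vertex $t_v$. Call a face \emph{ordinary} if it is not the face of a switch. Contracting the rings gives a connected plane multigraph whose edges are the forced edges and whose faces are the ordinary faces. Take a spanning tree $T$ of its dual, rooted at the ordinary face incident with $t_z$.

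For each forced edge, call one incident face its \emph{front} and the other its \emph{back}. For the edges corresponding to $T$, the front must be the parent. Replace each forced edge $ww'$ by a \emph{gadget}, consisting of a path
\[w\ a_1\ a_2\ a_3\ a_4\ a_5\ a_6\ s\ b_6\ b_5\ b_4\ b_3\ b_2\ b_1\ w'\]
and the two edges $a_1a_5$ and $b_1b_5$, drawn at the back. The vertex $s$ stays incident with both faces.

The \emph{hub} of the root face is $t_z$. The hub of any other ordinary face is the vertex $s$ of the gadget on the edge of $T$ between this face and its parent. In every gadget, join $a_3,a_6,b_6,b_3$ to the hub of the front face, and call these four edges its \emph{hub edges}. All hub edges in a face end at the same vertex. So the resulting graph $G$ is planar, and it has $O(m)$ vertices.

We define pairwise disjoint \emph{groups} of vertices: the set $\{t_z\}$, the sets $\{t_{x_i},t_{\bar x_i}\}$, and in each gadget the five sets
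\[\{a_2\},\quad\{a_4,a_5\},\quad\{s\},\quad\{b_4,b_5\},\quad\{b_2\}.\]
Let $k$ be the number of groups. Each solution of $\Phi$ gives a \emph{standard cycle} of $G$, which follows the path of every gadget. It contains all vertices except those $t_v$ for which $v$ is false.

\begin{lemma}\label{lem:group}
For every group, $G$ has a cycle through all vertices outside that group.
\end{lemma}

\begin{proof}
For $\{t_{x_i},t_{\bar x_i}\}$, set $x_i=\bar x_i=0$ and all other $x_j,\bar x_j$ to $1$. Then $z=1$, and a standard cycle suffices. Setting all $x_j,\bar x_j$ to $1$ gives $z=0$ and a standard cycle $C_0$ that misses only $t_z$. This settles the group $\{t_z\}$.

Now take a group in a gadget whose front face has hub $\eta$. Change $C_0$ inside the gadget by the appropriate detour below, or by its mirror image:
\[
\begin{array}{ll}
\{a_2\}: & a_1\,a_5\,a_4\,a_3\,\eta\,a_6,\\
\{a_4,a_5\}: & a_1\,a_2\,a_3\,\eta\,a_6,\\
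\{s\}: & a_6\,\eta\,b_6.
\end{array}
\]
The detour omits exactly the group and visits $\eta$. If $\eta\ne t_z$, then $\eta$ is the vertex $s$ of another gadget and is now visited twice. Apply the third detour in that gadget, and continue in this way. The front faces move towards the root of $T$, so the process ends with a detour through $t_z$, which $C_0$ missed. The result is the required cycle.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:red}]
Suppose that $\forall x\,\exists y\ \varphi(x,y)=1$, and let $|S|=k$. If $S$ misses a group, it is cyclable by Lemma~\ref{lem:group}. Otherwise, $S$ consists of exactly one vertex from each group. Set $x_i$ or $\bar x_i$ to $1$ according to which of $t_{x_i},t_{\bar x_i}$ lies in $S$, and set the other to $0$. Choose $y$ with $\varphi(x,y)=1$. Then $z=1$, and the corresponding standard cycle contains $S$.

Conversely, suppose that $G$ is $k$-cyclable, and let $\xi$ be an assignment to $x$. Let $S$ consist of $t_z$, the vertices $a_2,a_4,s,b_4,b_2$ of all gadgets, the vertices $t_{x_i}$ with $\xi_i=1$, and the vertices $t_{\bar x_i}$ with $\xi_i=0$. Then $|S|=k$, so some cycle $C$ contains $S$.

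We claim that $C$ follows the path of every gadget and uses no hub edge. We treat the gadgets in order of decreasing depth of their front faces in $T$. Consider one gadget. The hub edges that end at its vertex $s$ belong to gadgets already treated, so $C$ contains $a_6\,s\,b_6$. As $a_2$ and $a_4$ have degree two, $C$ contains $a_1a_2a_3a_4a_5$. It cannot contain $a_1a_5$, which would close a $5$-cycle. Since $a_1$ and $a_5$ have degree three, it contains $wa_1$ and $a_5a_6$. The other half of the gadget is symmetric. So $C$ contains the whole path, and hence none of the four hub edges.

Thus $C$ is the standard cycle of a solution of $\Phi$. In this solution $z=1$, $x_i=1$ whenever $\xi_i=1$, and $\bar x_i=1$ whenever $\xi_i=0$. The first part of $\psi$ is then false, so the second part is true. This forces $x=\xi$ and $\varphi(\xi,y)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pi}]
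Membership in $\Pi_2^{\rm P}$ is immediate from the definition. Deciding $\forall x\,\exists y\ \varphi(x,y)=1$ is $\Pi_2^{\rm P}$-complete \cite{Stock}, and a drawing of $\varphi$ of polynomial size can be found in polynomial time. Now apply Lemma~\ref{lem:red}.
\end{proof}

\subsection{Lower bound on the running time}

We need the sparsification lemma with the polynomial bounds of Calabro, Impagliazzo, and Paturi.

\begin{proposition}[\cite{CIP}]\label{prop:sparse}
Given $0<\gamma\le1$ and a $3$-CNF formula on $N$ variables, one can write the formula, in $2^{\gamma N}(N/\gamma)^{O(1)}$ steps, as a disjunction of at most $2^{\gamma N}$ formulas in $3$-CNF with $N(2/\gamma)^{O(1)}$ clauses each.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Replace each tape of a machine for $\mathcal L$ by two stacks (cf.\ \cite{BG}). On each stack, a transition pushes a specified symbol, pops a specified symbol, or does nothing. We may assume that the machine reads $w$ in steps $2,\dots,|w|+1$, starts and accepts with empty stacks, and can idle after accepting. There is then a power of two $\ell=O(|w|)$ such that $w\in\mathcal L$ if and only if some sequence $\tau_1,\dots,\tau_\ell$ of transitions satisfies the following.
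\begin{itemize}
\item[(a)] It leads through matching states from the initial state to an accepting one, and it reads exactly $w$, at the prescribed steps.
\item[(b)] On every stack, the pushes and pops form a balanced bracket word when the symbols are ignored.
\item[(c)] There are no $i<j$ such that, on some stack, $\tau_i$ pushes a symbol, $\tau_j$ pops a different symbol, and the operations strictly between them are balanced.
\end{itemize}
Let $x$ encode a sequence of $\ell$ transitions, with every bit string encoding some sequence. Let $y$ label each step as \emph{first}, \emph{between}, \emph{last}, or \emph{outside}. Define $\varphi(x,y)=1$ if (a) or (b) fails, or if $y$ marks an interval $[i,j]$ that violates (c). Then $w\notin\mathcal L$ if and only if $\forall x\,\exists y\ \varphi(x,y)=1$.

We compute $\varphi$ along a complete binary tree whose leaves are the steps, with $w$ built into the leaves. Apart from the balance conditions, everything to be checked is checked by a fixed finite automaton. Each node computes the state transformation that its interval induces on this automaton. For every stack it also computes the numbers of unmatched pushes and pops, both among all its steps and among those labeled \emph{between}.

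At height $g$ these data take $O(g+1)$ bits. They are obtained from the data of the two children by $(g+1)^{O(1)}$ gates. Draw these gates near the node, with $(g+1)^{O(1)}$ crossings, and run the wires in parallel along the edges of the tree. The drawn circuit has size
\[\sum_{g\ge0}\ell\,2^{-g}(g+1)^{O(1)}=O(\ell).\]
Lemma~\ref{lem:red} now gives the first statement.

For the second, encode a $3$-CNF formula with $M$ literal occurrences by a word with three parts:
\begin{itemize}
\item the signs of the occurrences and the clause boundaries;
\item for each of the $O(\log M)$ passes of a binary radix sort of the occurrences by variable, the $M$ bits that say which bucket each item of the current list enters;
\item the boundaries between variables in the sorted list.
\end{itemize}
This word has length $O(M\log M)$. A fixed multitape machine guesses a value for each occurrence, checks the clauses, performs the passes on the guessed values, and checks that occurrences of the same variable agree. It rejects at the first malformed part, so it runs in linear time. By the first statement, satisfiability reduces to the complement of \Cyc\ on a planar graph with $O(M\log M)$ vertices.

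Suppose that planar \Cyc\ can be solved in $2^{O(n^{1-\varepsilon})}$ steps, where $0<\varepsilon<1$. Since $k\le n$, this covers both running times in the theorem. Apply Proposition~\ref{prop:sparse} with $\gamma=N^{-\delta}$. We get at most $2^{N^{1-\delta}}$ formulas with $M=O(N^{1+O(\delta)})$. If $\delta>0$ is small enough, each is decided in $2^{O(N^{1-\delta})}$ steps. This contradicts the Weak Exponential Time Hypothesis.
\end{proof}

\section{Discussion}\label{sec:disc}

Under the Weak Exponential Time Hypothesis, Theorems~\ref{thm:alg} and~\ref{thm:lb} determine the power of $k$ in the exponent. Testing all $k$-sets of a planar graph is thus much harder than testing one, for which an exponent of order $\sqrt k\log k$ suffices \cite{GRZ}.

We have not decided whether $2^{o(k)}\cdot n^{O(1)}$ steps are enough. By Theorem~\ref{thm:lb}, any saving in the exponent would carry over to all of nondeterministic linear time; see \cite{SS} for recent work on such simulations. We have also made no attempt to optimize the constant in Theorem~\ref{thm:alg}, which is large.

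Finally, \Cyc\ is fixed-parameter tractable on every class that excludes a topological minor \cite{SSSTV}. We leave open whether a single-exponential dependence on $k$ is possible on these classes.

\end{document}
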